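\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{\bf The Mean-Square Stability Threshold\\
for Stochastic Gradient Descent with Momentum}
\author{Claude}
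\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic gradient descent with heavy-ball or Nesterov momentum is
linearized at a minimum. The minibatch Hessians have a general law and need
not commute. Separating the mean Hessian from its fluctuation and eliminating
the momentum variables reduces mean-square stability to one symmetric matrix
inequality. The stable step sizes are shown to form an interval, whose
endpoint is given by an eigenvalue of an explicit matrix. This extends the
formula of Mulayoff and Michaeli for the method without momentum, and also
covers outer momentum in local SGD. Owing to a commutator term in the formula,
momentum can raise the stable effective step size, and the speed of
convergence, by a factor of the order of the dimension even with batch size one.
\end{abstract}

\section{Introduction.}

Let $A,A_0,A_1,\dots$ be independent and identically distributed random
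$(d\times d)$ matrices with mean $H=\E A$. We study the linear stochastic
difference equation
\begin{equation}\label{state}
\left\{\begin{aligned}
&y_n=x_n+\gamma(x_n-x_{n-1}),\\
&x_{n+1}=x_n+\beta(x_n-x_{n-1})-\eta A_ny_n,\qquad n\ge0,
\end{aligned}\right.
\end{equation}
with given $x_0,x_{-1}\in\R^d$. Here $\eta>0$ is the {\it step size},
$\beta\in[0,1)$ is the {\it momentum}, and $\gamma\ge0$ is the
{\it look-ahead}.

If $A_n$ is the Hessian of the $n$-th minibatch loss at a common minimum of
the sample losses, then \eqref{state} is the linearization of stochastic
gradient descent (SGD) with momentum. The choice $\gamma=0$ gives the
heavy-ball method \cite{Polyak}, $\gamma=\beta$ gives Nesterov's method
\cite{Nesterov}, and $\beta=\gamma=0$ gives standard SGD. Wu--Ma--E
\cite{WuMaE} proposed the stability of this linearization, for standard SGD,
as a criterion for which minima can be selected in training. Ma--Ying
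\cite{MaYing} gave a necessary and sufficient spectral condition, and
Mulayoff--Michaeli \cite{MM} turned it into an explicit formula for the
critical step size. With momentum but without noise, the critical step size is
classical and is the basis of the edge of stability observed by Cohen et al.\
\cite{Cohen}.

When both momentum and noise are present, sufficient conditions for
convergence can be found in Loizou--Richt\'arik \cite{LR}, Assran--Rabbat
\cite{AR} and Bollapragada--Chen--Ward \cite{BCW}. The explicit thresholds
known to us require the second moments to close along the eigenvectors of $H$.
This happens for commuting Hessians, for Gaussian data (Roy--Shynk \cite{RS}),
in high-dimensional limits of orthogonally invariant models
(Lee--Cheng--Paquette--Paquette \cite{LCPP}), and under the spectrally
expressible approximation of Velikanov--Kuznedelev--Yarotsky \cite{VKY}.
Recently, Sharma et al.\ \cite{Sharma} analyzed the mean-square stability of
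Nesterov momentum applied around a block of random inner steps, including the
limit of many inner steps. We are not aware of a formula for the critical step
size that holds with momentum for a general law of $A$.

We call \eqref{state} {\it mean-square stable} if $\E|x_n|^2\to0$ for all
$x_0,x_{-1}$. The question is the following.

\medskip
\noindent{\bf Problem (MS).} Given $\beta$, $\gamma$ and the law of $A$,
determine explicitly all $\eta>0$ for which \eqref{state} is mean-square stable.
\medskip

Any single $\eta$ can be tested by computing the spectral radius of the
recursion for the second moments of $(x_n,x_{n-1})$. Without momentum, one may
drop $x_{n-1}$, and the remaining recursion is self-adjoint; the formula of
\cite{MM} rests on this. With momentum, self-adjointness is lost, and it is not
evident that the stable step sizes even form an interval.

There is a second reason to want an exact answer. For small step sizes,
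\eqref{state} behaves like standard SGD with the {\it effective step size}
$\eta/(1-\beta)$ \cite{YYS,WMWLL}. There are also examples in which momentum
brings no acceleration with batch size one \cite{KNJK,LB}. One might therefore
expect that, when noise dominates, the threshold is about $1-\beta$ times that
of standard SGD. We will see that this can be wrong by a factor $d$.

In this paper we solve Problem (MS). Section 2 contains the assumptions and the
equation for the second moments. In Section 3, stability is shown to be
equivalent to a symmetric matrix inequality. In Section 4, we prove that it
holds exactly for $\eta<\eta^*$ and compute $\eta^*$. For the heavy-ball
method, the result reads
\begin{equation}\label{main}
\frac{2(1-\beta)}{\eta^*}=\max_{X=X^T\ne0}
\frac{\E\tr(X\widetilde AX\widetilde A^T)
+\frac{1-\beta}{4(1+\beta)}|HX+XH|^2
-\frac{1+\beta}{4(1-\beta)}|HX-XH|^2}{\tr(HX^2)},
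\end{equation}
where $\widetilde A=A-H$ and $|\cdot|$ is the Frobenius norm. We also estimate
the rate of convergence below the threshold. Section 5 compares these results
with those for standard SGD.

\section{Preliminaries.}

Let $\cS^k$ be the space of symmetric $(k\times k)$ matrices, with the inner
product $\ip XY=\tr(XY)$. Inequalities between symmetric matrices, and between
self-adjoint operators on $\cS^k$, are meant in the sense of quadratic forms.
The spectral radius is denoted by $\spr$. Unless otherwise indicated, maxima
over $X$ run over nonzero symmetric matrices. Define
\[
\cD X=\E[AXA^T],\qquad
\cN X=\E[\widetilde AX\widetilde A^T],\qquad X\in\cS^d.
\]
The following assumptions are in force throughout.

\medskip
\noindent{\bf(H1)} $\E|A|^2<\infty$, and $H$ is symmetric with eigenvalues
$0<\lambda_1\le\dots\le\lambda_d$.

\medskip
\noindent{\bf(H2)} $\E[AXA^T]=\E[A^TXA]$ for all $X\in\cS^d$. Equivalently,
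$\cD$ and $\cN$ are self-adjoint.
\medskip

Condition (H2) holds whenever $A$ is symmetric, and no sign is imposed on $A$.
If $A\ge0$ and $H$ is singular, as for overparameterized models, then $A$
vanishes on $\ker H$ almost surely, and our results apply on the range of $H$.
A fixed preconditioner $W>0$ is absorbed by replacing $A$ with
$W^{-1/2}AW^{-1/2}$.

More generally, (H2) holds if $A^T$ has the same law as $A$. This covers local
SGD with outer momentum, the scheme of DiLoCo \cite{DiLoCo} with SGD as the
inner optimizer. With $\ell$ workers making $h$ inner steps of size $\sigma$,
one has
\[
A=I-\frac1\ell\sum_{i=1}^\ell(I-\sigma G_{i,h})\cdots(I-\sigma G_{i,1}),
\]
where the $G_{i,j}$ are independent, symmetric and square integrable, with laws
depending only on $i$. Reversing the order of the factors proves (H2), and (H1)
holds if $0<\sigma\E G_{i,1}<2I$ for all $i$.

We use coordinates in which $H$ is diagonal. A symmetric function
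$\varphi(\lambda,\lambda')$ then defines a self-adjoint operator $[\varphi]$ on
$\cS^d$ by
\[
([\varphi]X)_{ij}=\varphi(\lambda_i,\lambda_j)X_{ij}.
\]
Its eigenvalues are the numbers $\varphi(\lambda_i,\lambda_j)$. We abbreviate
\[
s=\lambda+\lambda',\qquad q=\lambda\lambda',\qquad
\e=1-\beta,\qquad c=\beta-\gamma\e .
\]
Thus $[s]X=HX+XH$, $\ip X{[s/2]X}=\tr(HX^2)$, and $\cD=\cN+[q]$.

A linear map on $\cS^k$ is called {\it monotone} if it preserves positive
semi-definiteness. The maps $\cD$ and $\cN$ are monotone. We collect some
standard facts.

\begin{lemma}\label{PF}
Let $\cT$ and $\cT'$ be monotone maps on $\cS^k$.

{\rm(i)} There is a nonzero $X\ge0$ with $\cT X=\spr(\cT)X$.

{\rm(ii)} If $\cT'-\cT$ is monotone, then $\spr(\cT)\le\spr(\cT')$. If
$\cT X\ge tX$ for some $t\ge0$ and some nonzero $X\ge0$, then $\spr(\cT)\ge t$.

{\rm(iii)} If both maps are self-adjoint and $\cT>0$, then
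\[
\spr(\cT\cT')=\|\cT^{1/2}\cT'\cT^{1/2}\|
=\max_X\frac{\ip X{\cT'X}}{\ip X{\cT^{-1}X}}.
\]
\end{lemma}

\begin{proof}
Part (i) is the Perron--Frobenius theorem for maps preserving a proper cone
\cite[Chapter 1]{BP}. Since $-I\le X\le I$ implies
$-\cT^nI\le\cT^nX\le\cT^nI$, the norm of $\cT^n$ is comparable to $\tr(\cT^nI)$,
uniformly in $n$. Part (ii) follows by iterating the assumed inequalities and
applying Gelfand's formula. In (iii), the map $\cT\cT'$ is monotone and is
similar to the self-adjoint operator $\cT^{1/2}\cT'\cT^{1/2}$. By (i), its
spectral radius is its largest eigenvalue.
\end{proof}

Now let $z_n=(x_n,x_{n-1})\in\R^{2d}$. Separating $A_n$ into its mean and its
fluctuation, we write \eqref{state} as
\[
z_{n+1}=Mz_n-\eta P(A_n-H)Cz_n,\qquad y_n=Cz_n,
\]
where
\[
M=\begin{pmatrix}(1+\beta)I-(1+\gamma)\eta H&\gamma\eta H-\beta I\\ I&0\end{pmatrix},
\quad P=\begin{pmatrix}I\\0\end{pmatrix},
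\quad C=\big((1+\gamma)I,\,-\gamma I\big).
\]
Since $A_n$ is independent of $z_n$, we have $\E z_{n+1}=M\E z_n$. For the same
reason, $Z_n=\E[z_nz_n^T]$ satisfies $Z_{n+1}=\cM Z_n$, where
\[
\cM=\cL+\cP,\qquad \cL Z=MZM^T,\qquad \cP Z=\eta^2P\,\cN(CZC^T)\,P^T.
\]
These three maps are monotone. Put $r=\spr(M)$ and $\rho=\spr(\cM)$.

\begin{proposition}\label{basic}
We have
\begin{equation}\label{rho}
\rho=\max_{z_0}\ \limsup_{n\to\infty}\big(\E|z_n|^2\big)^{1/n}\ge\spr(\cL)=r^2,
\end{equation}
and \eqref{state} is mean-square stable if and only if $\rho<1$. Further, $r<1$
if and only if
\begin{equation}\label{det}
\eta<\bar\eta:=\frac{2(1+\beta)}{(1+2\gamma)\lambda_d}.
\end{equation}
\end{proposition}

\begin{proof}
Summing $\E|z_n|^2$ over an orthonormal basis of initial states gives
$\tr(\cM^nI)$, which is comparable to the norm of $\cM^n$. Likewise,
$\tr(\cL^nI)=|M^n|^2$. Together with Lemma \ref{PF}(ii), this proves the first
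two assertions. The eigenvalues of $M$ are the roots of $\zeta^2-a\zeta+b$, where
\begin{equation}\label{ab}
u=\eta\lambda,\qquad b=\beta-\gamma u,\qquad a=1+b-u,
\end{equation}
and $\lambda$ runs over the eigenvalues of $H$. Both roots lie in the open unit
disk if and only if $b<1$ and $|a|<1+b$. Since $b<1$ and $u>0$, this reduces to
$2(1+b)-u>0$, which is \eqref{det}.
\end{proof}

\section{Stability Conditions.}

For $t>r^2$, define a monotone map on $\cS^d$ and a number $\theta(t)$ by
\[
\cG_tX=\sum_{n\ge0}t^{-n-1}(CM^nP)X(CM^nP)^T,\qquad
\theta(t)=\eta^2\spr(\cG_t\cN).
\]
We begin with a loop-gain criterion. Criteria of this kind are well known; see
Schneider \cite{Schneider} and Willems--Blankenship \cite{WB}. We include the
short proof.

\begin{lemma}\label{loop}
For $t>r^2$, one has $\rho<t$ if and only if $\theta(t)<1$.
\end{lemma}

\begin{proof}
The map $\cK_t=(t-\cL)^{-1}\cP=\sum_{n\ge0}t^{-n-1}\cL^n\cP$ is monotone. Moving
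its factor $Z\mapsto CZC^T$ from the right end to the left end does not change
the spectral radius, so $\spr(\cK_t)=\theta(t)$.

Suppose $\rho\ge t$. Take $Z\ne0$ with $\cM Z=\rho Z$. Then $\cK_\rho Z=Z$.
Since $\cK_t-\cK_\rho$ is monotone, $\theta(t)\ge1$. Conversely, suppose
$\theta(t)\ge1$, and take a nonzero $Z\ge0$ with $\cK_tZ=\theta(t)Z$. Then
\[
\cM Z\ge\cL Z+\theta(t)^{-1}\cP Z=tZ,
\]
and Lemma \ref{PF}(ii) gives $\rho\ge t$.
\end{proof}

The next step is to compute $\cG_t$, including its action on entries that link
two different eigenvalues of $H$. Introduce the following functions of
$(\lambda,\lambda')$:
\begin{equation}\label{coef}
\begin{aligned}
k_0&=1-\beta^2, & l_0&=\e(1-\beta^2)s,\\
k_1&=\gamma(1+\gamma\e)s, &\qquad l_1&=\beta(1+\gamma\e)s^2-2(1+\beta)cq,\\
k_2&=\gamma^2(1+2\gamma)q, & l_2&=\beta\gamma(1+2\gamma)sq,
\end{aligned}
\end{equation}
and
\[
K=k_0+k_1\eta+k_2\eta^2>0,\qquad
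f_\eta=\frac{l_0+l_1\eta+l_2\eta^2}{\eta K}.
\]
Subtracting $\e sk_j$ from each $l_j$ gives the equivalent form
\begin{equation}\label{f}
f_\eta=\frac{\e s}\eta
+c\,\frac{(1+\gamma\e)s^2-2(1+\beta)q+\eta\gamma(1+2\gamma)sq}{K}.
\end{equation}
Let $u,a,b$ be as in \eqref{ab}, and let $\zeta_1,\zeta_2$ be the roots of
$\zeta^2-a\zeta+b$. Primes denote the same quantities for $\lambda'$.

\begin{proposition}\label{kernel}
For $t>r^2$, we have $\cG_t=[N_t/Q_t]$, where
\begin{align*}
N_t&=\big((1+\gamma)^2t+\gamma^2\big)(t^2-bb')
-\gamma(1+\gamma)t\big((a+a')t-a'b-ab'\big),\\
Q_t&=(t^2-bb')^2-t(at-a'b)(a't-ab')=\prod_{i,j=1}^2(t-\zeta_i\zeta_j'),
\end{align*}
and $[Q_t]>0$. Moreover, for every $\eta>0$,
\begin{equation}\label{one}
N_1=K\ge1-bb',\qquad Q_1=\eta^2K(f_\eta-q),
\end{equation}
and
\begin{equation}\label{diag}
f_\eta(\lambda,\lambda)-\lambda^2=\lambda\Big(\frac\e\eta+\gamma\lambda\Big)
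\frac{2(1+\beta)-(1+2\gamma)\eta\lambda}{1+\beta+\gamma(1+2\gamma)\eta\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
Both expressions for $Q_t$ expand to
\[
t^4-aa't^3+(a^2b'+a'^2b-2bb')t^2-aa'bb't+b^2b'^2.
\]
Let $\lambda,\lambda'$ be eigenvalues of $H$. Since
$|\zeta_i\zeta_j'|\le r^2<t$, the real factors in the product are positive. The
others come in conjugate pairs, so $Q_t>0$. Also $|bb'|\le r^4<t^2$.

Let $\xi_{-1}=0$, $\xi_0=1$ and $\xi_{n+1}=a\xi_n-b\xi_{n-1}$. The matrix
$CM^nP$ is diagonal, and its entry corresponding to $\lambda$ is
$(1+\gamma)\xi_n-\gamma\xi_{n-1}$. Put
\[
S_0=\sum_{n\ge0}\frac{\xi_n\xi_n'}{t^{n+1}},\qquad
S_1=\sum_{n\ge0}\frac{\xi_n\xi_{n-1}'}{t^{n+1}},\qquad
S_2=\sum_{n\ge0}\frac{\xi_{n-1}\xi_n'}{t^{n+1}}.
\]
Shifting the index and using the recursions, we obtain
\begin{gather*}
tS_1=aS_0-bS_2,\qquad tS_2=a'S_0-b'S_1,\\
tS_0=1+aa'S_0-ab'S_1-a'bS_2+t^{-1}bb'S_0.
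\end{gather*}
Solving the first two equations for $S_1,S_2$ and substituting into the third
yields
\[
(S_0,S_1,S_2)=\frac t{Q_t}\big(t^2-bb',\ at-a'b,\ a't-ab'\big).
\]
The multiplier of $\cG_t$ is
$\big((1+\gamma)^2+\gamma^2/t\big)S_0-\gamma(1+\gamma)(S_1+S_2)$, which equals
$N_t/Q_t$.

The remaining assertions are algebraic. Set
\[
J=1-bb'=1-\beta^2+\beta\gamma\eta s-\gamma^2\eta^2q,\qquad
\Lambda=u(1-b')+u'(1-b)=\e\eta s+2\gamma\eta^2q.
\]
By \eqref{ab}, $a-a'b=J-(u-bu')$ and $a'-ab'=J-(u'-b'u)$. Hence
\begin{align*}
N_1&=J+\gamma(1+\gamma)\Lambda=K,\\
Q_1&=J\Lambda-(u-bu')(u'-b'u)\\
&=J\big(\e\eta s+(1+2\gamma)\eta^2q\big)
+\eta^2\big(\beta s^2-2(1+\beta)q\big)-\gamma\eta^3sq.
\end{align*}
In $Q_1+\eta^2qK$, the terms in $\eta^4$ cancel, and the coefficients of
$\eta,\eta^2,\eta^3$ are $l_0,l_1,l_2$. As $\Lambda>0$, this proves \eqref{one}.
Finally, for $\lambda=\lambda'$,
\[
K=(1-b)\big(1+b+2\gamma(1+\gamma)u\big),\qquad
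Q_1=(1-b)^2u\big(2(1+b)-u\big),
\]
which gives \eqref{diag}.
\end{proof}

Thus, when $r<1$, all the multipliers of $\cG_1$ are strictly positive. This
allows us to return to a self-adjoint problem.

\begin{theorem}\label{criterion}
Equation \eqref{state} is mean-square stable if and only if
\begin{equation}\label{LMI}
\cD<[f_\eta].
\end{equation}
Further, $\rho\le1$ implies $\cD\le[f_\eta]$.
\end{theorem}

\begin{proof}
We first show that each of the two conditions implies $r<1$. For stability, this
follows from \eqref{rho}. Suppose \eqref{LMI} holds, and test it on $X=vv^T$,
where $v$ is a unit eigenvector of $H$ for $\lambda_d$. Then
\[
f_\eta(\lambda_d,\lambda_d)>\E(v^TAv)^2\ge\lambda_d^2,
\]
and \eqref{diag} gives $\eta<\bar\eta$.

So we may assume $r<1$. By Proposition \ref{kernel}, $[f_\eta-q]>0$ and
$\eta^2\cG_1=[f_\eta-q]^{-1}$. Lemma \ref{PF}(iii) then gives
\begin{equation}\label{theta}
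\theta:=\theta(1)=\max_X\frac{\ip X{\cN X}}{\ip X{[f_\eta-q]X}}.
\end{equation}
By Lemma \ref{loop}, stability is equivalent to $\theta<1$. Since
$\cD=\cN+[q]$, this is \eqref{LMI}.

Now suppose $\rho\le1$. Then $r\le1$, and $\theta(t)<1$ for all $t>1$. For $t>1$
close to $1$ we have $[N_t]>0$, because $N_1=K>0$. Thus $\cG_t>0$, and Lemma
\ref{PF}(iii) gives $\eta^2\cN<[Q_t/N_t]$. Letting $t\downarrow1$ and using
\eqref{one}, we get $\cN\le[f_\eta-q]$.
\end{proof}

The same operator describes minima at which the sample gradients do not vanish.

\begin{corollary}
Let \eqref{LMI} hold. In \eqref{state}, replace $A_ny_n$ by $A_ny_n+g_n$, where
the pairs $(A_n,g_n)$ are independent and identically distributed, $\E g_n=0$,
and $\E[g_ng_n^T]=\Sigma$. Then
\[
\lim_{n\to\infty}\E[y_ny_n^T]=\big([f_\eta]-\cD\big)^{-1}\Sigma.
\]
\end{corollary}

\begin{proof}
Now $Z_{n+1}=\cM Z_n+\eta^2P(\Sigma+R_n)P^T$, where $R_n$ is a fixed linear
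function of $\E z_n=M^nz_0$ and so tends to $0$. Since $\rho<1$, $Z_n$ converges
to some $Z$. With $Y=CZC^T$, we have $Z=\cL Z+\eta^2P(\cN Y+\Sigma)P^T$.
Therefore $Y=\eta^2\cG_1(\cN Y+\Sigma)$, that is, $[f_\eta-q]Y=\cN Y+\Sigma$.
\end{proof}

\section{The Threshold and the Rate of Convergence.}

It remains to solve \eqref{LMI} for $\eta$. Note that the functions in
\eqref{coef} do not involve $\eta$. The following is the solution of
Problem (MS).

\begin{theorem}\label{threshold}
Let {\rm(H1)--(H2)} hold, $0\le\beta<1$ and $\gamma\ge0$. Then there is an
$\eta^*\in(0,\bar\eta]$ such that
\[
\rho<1\ \text{ for }\eta<\eta^*,\qquad
\rho=1\ \text{ for }\eta=\eta^*,\qquad
\rho>1\ \text{ for }\eta>\eta^*.
\]
Moreover, $1/\eta^*$ is the largest real eigenvalue of the following operator on
$(\cS^d)^3$:
\begin{equation}\label{companion}
\begin{pmatrix}
[l_0]^{-1}\big([k_0]\cD-[l_1]\big)&[l_0]^{-1}\big([k_1]\cD-[l_2]\big)&[l_0]^{-1}[k_2]\cD\\
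I&0&0\\0&I&0
\end{pmatrix}.
\end{equation}
\end{theorem}

\begin{proof}
We claim that $f_\eta(\lambda,\lambda')$ is strictly decreasing in $\eta$.
Differentiation gives
\[
-\eta^2K^2\,\partial_\eta f_\eta
=l_0k_0+2l_0k_1\eta+(3l_0k_2+l_1k_1-l_2k_0)\eta^2+2l_1k_2\eta^3+l_2k_2\eta^4.
\]
Since $s^2\ge4q$,
\[
l_1\ge\big(4\beta(1+\gamma\e)-2(1+\beta)c\big)q
=2\e(\beta+\gamma+3\beta\gamma)q\ge\beta(1-\beta^2)(1+2\gamma)q\ge0.
\]
As $k_1\ge\gamma s$, it follows that $l_1k_1\ge l_2k_0$. Hence all coefficients
above are nonnegative, and $l_0k_0>0$. This proves the claim.

Consequently, the least eigenvalue of $[f_\eta]-\cD$ is continuous and strictly
decreasing in $\eta$. It tends to $+\infty$ as $\eta\downarrow0$. It is not
positive at $\bar\eta$, where \eqref{state} is not stable. So it has a unique
zero $\eta^*\in(0,\bar\eta]$. By Theorem \ref{criterion}, $\rho<1$ for
$\eta<\eta^*$ and $\rho>1$ for $\eta>\eta^*$. By continuity, $\rho=1$ at $\eta^*$.

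In particular, $\eta^*$ is the smallest $\eta>0$ for which $[f_\eta]X=\cD X$ has
a nonzero solution. Apply the invertible operator $\eta^{-2}[K]$ to this
equation and put $t=1/\eta$. It becomes
\[
t^3[l_0]X=t^2\big([k_0]\cD-[l_1]\big)X+t\big([k_1]\cD-[l_2]\big)X+[k_2]\cD X.
\]
This says that $(t^2X,tX,X)$ is an eigenvector of \eqref{companion} with
eigenvalue $t$, and every eigenvector has this form.
\end{proof}

Nesterov's method corresponds to $\gamma=\beta$ and $c=\beta^2$ in \eqref{coef}.
For the heavy-ball method, \eqref{companion} reduces to a symmetric eigenvalue
problem.

\begin{theorem}\label{HB}
Let $\gamma=0$, and let $S(\beta)$ be the right-hand side of \eqref{main}. Then
$\eta^*=2(1-\beta)/S(\beta)$.
\end{theorem}

\begin{proof}
Put $\omega=(1-\beta)/(1+\beta)$. From \eqref{f} and
$4q=s^2-(\lambda-\lambda')^2$, we get
\begin{equation}\label{fHB}
f_\eta-q=\frac{\e s}\eta-\frac\omega4s^2+\frac1{4\omega}(\lambda-\lambda')^2.
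\end{equation}
Thus \eqref{LMI} states that, for all $X\ne0$,
\[
\ip X{\cN X}+\frac\omega4|HX+XH|^2-\frac1{4\omega}|HX-XH|^2
<\frac{2\e}\eta\tr(HX^2).
\]
This is the inequality $S(\beta)<2\e/\eta$.
\end{proof}

When $\cN=0$, \eqref{theta} gives $\theta=0$, and we find the classical value
$\eta^*=\bar\eta$. When $\beta=\gamma=0$, the threshold is
\begin{equation}\label{SGD}
\eta_0^*=\frac2{S(0)},\qquad S(0)=\max_X\frac{\ip X{\cD X}}{\tr(HX^2)},
\end{equation}
which is the formula of \cite{MM}.

The number $\theta$ in \eqref{theta} also has a direct meaning. If $A$ is the
average of $B$ independent samples, then $\cN$ is proportional to $1/B$. So, for
fixed $\eta<\bar\eta$, we have $\theta=B^*/B$, where $B^*$ is the value of
\eqref{theta} for a single sample, and stability holds exactly for $B>B^*$. We
now show that twice this critical batch size already gives the noiseless rate of
convergence, up to an absolute constant.

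\begin{theorem}\label{rate}
Let $0\le\gamma\le1$ and $\eta<\eta^*$. Then
\[
\frac{1-\theta}{46}\,(1-r^2)\le1-\rho\le1-r^2.
\]
For $\gamma=0$, the constant $46$ can be replaced by $4$.
\end{theorem}

\begin{proof}
The upper bound is contained in \eqref{rho}. Let $0<\tau<1$ and
$t=1-\tau(1-r^2)$. Since $|1-\zeta_i\zeta_j'|\ge1-r^2$, we have
$|t-\zeta_i\zeta_j'|\ge(1-\tau)|1-\zeta_i\zeta_j'|$. Therefore
$Q_t\ge(1-\tau)^4Q_1$.

Next, $|a|,|a'|\le2$ and $|b|,|b'|\le r^2$. So the derivative of $N_t$ with
respect to $t$ is bounded on $[0,1]$ by $8+10+24=42$. By \eqref{one},
$N_1\ge1-r^2$. Hence $|N_t|\le(1+42\tau)N_1$.

It follows that $\cG_t=[\varphi]\cG_1$ with
$|\varphi|\le(1+42\tau)(1-\tau)^{-4}$. The operator $\cG_t\cN$ is similar to
$[\varphi]\cG_1^{1/2}\cN\cG_1^{1/2}$, so Lemma \ref{PF}(iii) yields
\[
\theta(t)\le\theta(1+42\tau)(1-\tau)^{-4}.
\]
For $\tau=(1-\theta)/46$, we have
$\theta(1+42\tau)\le\theta+42\tau=1-4\tau<(1-\tau)^4$. Thus $\theta(t)<1$, and
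$\rho<t$ by Lemma \ref{loop}. If $\gamma=0$, then
$0<N_t=t(t^2-\beta^2)\le N_1$, and we may take $\tau=(1-\theta)/4$.
\end{proof}

\section{A Comparison with Standard SGD.}

We return to the rescaling rule discussed in the introduction. Let
$\alpha^*=\eta^*/(1-\beta)$ be the critical effective step size, to be compared
with $\eta_0^*$ in \eqref{SGD}. We measure the noise in two ways:
\[
\nu_0=\max_X\frac{\ip X{\cN X}}{\tr(HX^2)},\qquad
\nu_1=\max_{X:\,XH=HX}\frac{\ip X{\cN X}}{\tr(HX^2)}.
\]
Taking $X=I$ shows that $\nu_0\ge\nu_1\ge0$. If $H$ has simple eigenvalues, then
$\nu_1$ is the largest eigenvalue of the $(d\times d)$ matrix with entries
$\var(A_{ij})/\sqrt{\lambda_i\lambda_j}$.

\begin{theorem}\label{compare}
Let $\gamma=\chi\beta$, where $\chi=0$ (heavy ball) or $\chi=1$ (Nesterov).

{\rm(i)} For $0<\beta<1$, we have $\alpha^*>\eta_0^*$.

{\rm(ii)} We have $\lim_{\beta\uparrow1}2/\alpha^*=\max\{\nu,0\}\le\nu_1$, where
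\[
\nu=\max_{X:\,XH=HX}\frac{\ip X{\cN X}-2\chi|HX|^2}{\tr(HX^2)}.
\]

{\rm(iii)} For $\chi=0$, the function $2/\alpha^*=S(\beta)$ is strictly
decreasing. If $H$ has $m$ distinct eigenvalues, then
\begin{equation}\label{bounds}
\frac{\nu_0}m\le\nu_1<S(\beta)\le\nu_0+\frac{1-\beta}{1+\beta}\,\lambda_d.
\end{equation}
\end{theorem}

\begin{proof}
We have $c\ge\beta^2$, and the numerator of the second fraction in \eqref{f} is
at least $(\lambda-\lambda')^2+2\e q$. Writing $\eta=\alpha\e$, we obtain
\begin{equation}\label{lower}
f_\eta\ge\frac s\alpha+\frac{\beta^2}K\big((\lambda-\lambda')^2+2\e q\big).
\end{equation}
For $\alpha=\eta_0^*$, this gives $[f_\eta]>[s]/\eta_0^*\ge\cD$, which proves (i).

For (ii), fix $\alpha>0$ and let $\beta\uparrow1$, so that $\eta\to0$ and
$K\to0$. Let $\Pi X=\sum_{j=1}^mE_jXE_j$, where the $E_j$ are the spectral
projections of $H$. This is the orthogonal projection onto the symmetric
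matrices commuting with $H$. Write $[f_\eta-q]-\cN$ in block form with respect
to the range and the kernel of $\Pi$. By \eqref{diag}, the quadratic form of the
first diagonal block converges to
\[
\frac2\alpha\tr(HX^2)+2\chi|HX|^2-\ip X{\cN X}.
\]
By \eqref{lower}, all eigenvalues of the second diagonal block tend to
$+\infty$. The off-diagonal blocks do not depend on $\beta$. If $2/\alpha>\nu$,
the Schur complement therefore shows that \eqref{LMI} holds for $\beta$ close to
$1$. If $2/\alpha<\nu$, the first block shows that it fails for $\beta$ close to
$1$. Now (ii) follows from Theorem \ref{threshold}.

For (iii), observe that the numerator in \eqref{main} is strictly decreasing in
$\beta$ for each $X\ne0$. Restricting \eqref{main} to $XH=HX$ gives
$S(\beta)>\nu_1$, and $[s^2/4]\le\lambda_d[s/2]$ gives the upper bound in
\eqref{bounds}. For the first inequality we use Hayashi's pinching inequality
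\cite{Hayashi}: if $X\ge0$, then
\[
v^TXv=\Big|\sum_jX^{1/2}E_jv\Big|^2\le m\,v^T(\Pi X)v,\qquad v\in\R^d,
\]
so $m\Pi-I$ is monotone. The map
$\cT X=[s/2]^{-1}X=2\int_0^\infty e^{-tH}Xe^{-tH}dt$ is monotone and commutes
with $\Pi$. By Lemma \ref{PF},
\[
\nu_0=\spr(\cT\cN)\le m\spr(\Pi\cT\cN)=m\spr(\cT\,\Pi\cN\Pi)=m\nu_1.\qedhere
\]
\end{proof}

For the heavy-ball method and $\nu_0>0$, we conclude that
\begin{equation}\label{ratio}
1\le\frac{\alpha^*}{\eta_0^*}\le d\Big(1+\frac{\lambda_d}{\nu_0}\Big).
\end{equation}
If the values of $A$ are commuting symmetric matrices, then \eqref{state} splits
into scalar equations, and the factor $d$ can be dropped. In that case the
rescaling rule is accurate when $\nu_0\gg\lambda_d$.

The following example shows that in general the factor $d$ is sharp. In it, $A$
takes finitely many values, all positive semi-definite and of rank at most one.
It is thus a least squares problem with batch size one. Let $d\ge2$,
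$\delta>0$, $w=d^{-1/2}(1,\dots,1)^T$, and
\[
H=\operatorname{diag}(\lambda_1,\dots,\lambda_d),\qquad
1\le\lambda_1<\dots<\lambda_d\le1+\delta.
\]
Let $v$ be $\sqrt d$ times a uniformly chosen column of $(H-ww^T)^{1/2}$. For
$0<p<1/2$, choose, independently of $v$,
\[
A=\begin{cases}
p^{-1}ww^T&\text{with probability }p,\\
2vv^T&\text{with probability }1/2,\\
0&\text{with probability }1/2-p.
\end{cases}
\]
Then $\E A=H$. As $p\downarrow0$, the quadratic forms of $p\cD$ and $p\cN$ both
converge to $(w^TXw)^2$. Maximizing by the Cauchy--Schwarz inequality, we find
\[
pS(0),\ p\nu_0\longrightarrow\frac1{d^2}\sum_{i,j}\frac2{\lambda_i+\lambda_j}
\ge\frac1{1+\delta},\qquad
p\nu_1\longrightarrow\frac1{d^2}\sum_i\frac1{\lambda_i}\le\frac1d.
\]
Let $0<\vartheta<d$. Take $\delta$ and $p$ small, and then $\beta$ close to $1$.
By Theorem \ref{compare}(ii), we get
\begin{equation}\label{gain}
\alpha^*>\vartheta\,\eta_0^*
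\end{equation}
for both the heavy-ball method and Nesterov's method. Since
$\lambda_d/\nu_0\to0$ as $p\downarrow0$, the factor $d$ in \eqref{ratio} cannot
be improved.

The larger step size also gives faster convergence. Fix the data in
\eqref{gain} and add one coordinate, with unit vector $e_0$. On the event of
probability $1/2-p$, replace $0$ by $\mu(1/2-p)^{-1}e_0e_0^T$, where $\mu>0$.
The new coordinate evolves separately from the others, so by \eqref{rho}, $\rho$
is the larger of the values for the two parts. Standard SGD is stable only if
$\eta<\eta_0^*$, and $\rho\ge(1-\eta\mu)^2$. Hence, for every step size,
\[
1-\rho\le2\eta_0^*\mu.
\]
With momentum, take $\eta=\vartheta\e\eta_0^*$. The old coordinates are stable,
with a rate independent of $\mu$. For the new coordinate, $\cM=\cL+O(\mu^2)$ is
a polynomial in $\mu$, with the simple eigenvalues $1,\beta,\beta^2$ at $\mu=0$.
Also $r=1-\eta\mu/\e+O(\mu^2)$ by \eqref{ab}. Therefore, as $\mu\downarrow0$,
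\[
1-\rho=2\vartheta\eta_0^*\mu+O(\mu^2).
\]
So in dimension $d+1$, with batch size one, momentum can be almost $d$ times
faster than optimally tuned SGD with the same sampling law.

This example relies on rare samples of large norm. As a last illustration, we
apply the formula to samples of equal norm, as in the randomized Kaczmarz
method. There the gain is governed by the batch size.

\begin{corollary}
Let $d\ge2$ and $\gamma=0$. Let $A$ be the average of $B$ independent copies of
$(\tr H)ww^T$, where $w$ is a random unit vector. Then, for all $\eta$ and $\beta$,
\[
1-\rho\le\frac{8B\lambda_1}{\tr H-\lambda_d}.
\]
If $B\ge2\tr H/\sqrt{\lambda_1\lambda_d}$, then $\eta=1/\lambda_d$ and
$\beta=(1-\sqrt{\lambda_1/\lambda_d})^2$ give
$1-\rho\ge\frac18\sqrt{\lambda_1/\lambda_d}$.
\end{corollary}

\begin{proof}
For the first assertion, we may assume $\eta<\eta^*$. Taking $X=I$ in
\eqref{main} gives
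\[
S(\beta)\ge\frac{(\tr H)^2-\tr(H^2)}{B\tr H}\ge\frac{\tr H-\lambda_d}B.
\]
The roots belonging to $\lambda_1$ satisfy $\zeta_1\zeta_2=\beta$, so
$\eta\lambda_1=|1-\zeta_1||1-\zeta_2|\ge(1-r)(1-\sqrt\beta)$. Thus
$1-\rho\le1-r^2\le4\eta\lambda_1/\e<8\lambda_1/S(\beta)$.

For the second assertion, write $G=(\tr H)ww^T$. Then
\[
B\ip X{\cN X}\le\E\tr(XGXG)\le\tr(X^2\E G^2)=\tr H\,\tr(HX^2),
\]
so $\nu_0\le\tr H/B$. With the stated parameters, $a^2\le4\beta$ for every
eigenvalue of $H$. Hence $r^2=\beta$ and $1-r^2=\e\ge\sqrt{\lambda_1/\lambda_d}$.
By \eqref{fHB}, $[f_\eta-q]\ge\e\lambda_d[s/2]$. Therefore
$\theta\le\nu_0/(\e\lambda_d)\le1/2$, and Theorem \ref{rate} applies.
\end{proof}

The scale $\tr H/\sqrt{\lambda_1\lambda_d}$ for the batch size is not new: it
was identified for high-dimensional invariant models in \cite{LCPP}. A larger
sufficient batch size for general data was given in \cite{BCW}.

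We close with some remarks on scope. Our results concern second moments of the
linearized iteration, with constant parameters and independent $A_n$.
Independence was used to separate the mean dynamics from the fluctuation in
Section 2. It fails when the data are reshuffled and momentum is applied after
each minibatch, and when the preconditioner adapts to past gradients, as in
Adam. The exact thresholds in those two settings are not determined here.

\begin{thebibliography}{99}\small

\bibitem{AR} M.~Assran and M.~Rabbat, {\it On the convergence of Nesterov's
accelerated gradient method in stochastic settings}, ICML, 2020.

\bibitem{BP} A.~Berman and R.~J.~Plemmons, {\it Nonnegative Matrices in the
Mathematical Sciences}, SIAM, Philadelphia, 1994.

\bibitem{BCW} R.~Bollapragada, T.~Chen, and R.~Ward, {\it On the fast
convergence of minibatch heavy ball momentum}, arXiv:2206.07553.

\bibitem{Cohen} J.~Cohen, S.~Kaur, Y.~Li, J.~Z.~Kolter, and A.~Talwalkar,
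{\it Gradient descent on neural networks typically occurs at the edge of
stability}, ICLR, 2021.

\bibitem{DiLoCo} A.~Douillard et al., {\it DiLoCo: Distributed
low-communication training of language models}, arXiv:2311.08105.

\bibitem{Hayashi} M.~Hayashi, {\it Optimal sequence of quantum measurements in
the sense of Stein's lemma in quantum hypothesis testing}, J. Phys. A, 35
(2002), 10759--10773.

\bibitem{KNJK} R.~Kidambi, P.~Netrapalli, P.~Jain, and S.~M.~Kakade, {\it On the
insufficiency of existing momentum schemes for stochastic optimization},
ICLR, 2018.

\bibitem{LCPP} K.~Lee, A.~Cheng, E.~Paquette, and C.~Paquette, {\it Trajectory
of mini-batch momentum: Batch size saturation and convergence in high
dimensions}, NeurIPS, 2022.

\bibitem{LB} C.~Liu and M.~Belkin, {\it Accelerating SGD with momentum for
over-parameterized learning}, ICLR, 2020.

\bibitem{LR} N.~Loizou and P.~Richt\'arik, {\it Momentum and stochastic momentum
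for stochastic gradient, Newton, proximal point and subspace descent methods},
Comput. Optim. Appl., 77 (2020), 653--710.

\bibitem{MaYing} C.~Ma and L.~Ying, {\it On linear stability of SGD and
input-smoothness of neural networks}, NeurIPS, 2021.

\bibitem{MM} R.~Mulayoff and T.~Michaeli, {\it Exact mean square linear
stability analysis for SGD}, COLT, 2024.

\bibitem{Nesterov} Y.~Nesterov, {\it A method of solving a convex programming
problem with convergence rate $O(1/k^2)$}, Soviet Math. Dokl., 27 (1983),
372--376.

\bibitem{Polyak} B.~T.~Polyak, {\it Some methods of speeding up the convergence
of iteration methods}, USSR Comput. Math. Math. Phys., 4 (1964), no.~5, 1--17.

\bibitem{RS} S.~Roy and J.~J.~Shynk, {\it Analysis of the momentum LMS
algorithm}, IEEE Trans. Acoust. Speech Signal Process., 38 (1990), 2088--2098.

\bibitem{Schneider} H.~Schneider, {\it Positive operators and an inertia
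theorem}, Numer. Math., 7 (1965), 11--17.

\bibitem{Sharma} N.~Sharma, L.~Gomezjurado Gonzalez, G.~Talluri, S.~Chandar, and
H.~Naganuma, {\it Understanding stability of outer Nesterov momentum on
stochastic pseudo-gradients}, arXiv:2610.22623.

\bibitem{VKY} M.~Velikanov, D.~Kuznedelev, and D.~Yarotsky, {\it A view of
mini-batch SGD via generating functions: Conditions of convergence, phase
transitions, benefit from negative momenta}, ICLR, 2023.

\bibitem{WMWLL} R.~Wang, S.~Malladi, T.~Wang, K.~Lyu, and Z.~Li, {\it The
marginal value of momentum for small learning rate SGD}, ICLR, 2024.

\bibitem{WB} J.~C.~Willems and G.~L.~Blankenship, {\it Frequency domain
stability criteria for stochastic systems}, IEEE Trans. Automat. Control, 16
(1971), 292--299.

\bibitem{WuMaE} L.~Wu, C.~Ma, and W.~E, {\it How SGD selects the global minima
in over-parameterized learning: A dynamical stability perspective},
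NeurIPS, 2018.

\bibitem{YYS} K.~Yuan, B.~Ying, and A.~H.~Sayed, {\it On the influence of
momentum acceleration on online learning}, J. Mach. Learn. Res., 17 (2016),
no.~192, 1--66.

\end{thebibliography}
\end{document}
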